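# A short proof of convergence rates for the Allen–Cahn equation with boundary contact energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hensel and Moser proved that the planar Allen–Cahn equation with a boundary contact energy converges to mean curvature flow with any constant contact angle. The rate is $\varepsilon^{1/2}$ in general and $\varepsilon$ for a special contact energy. We give a short, self-contained proof. One global formula replaces their local construction and gluing of a gradient flow calibration, and one computation with the material derivative gives the stability estimate. The proof works in every dimension.

## 1. Introduction

### 1.1. Setting and statement

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^3$ domain with inner unit normal $N$. Fix $\alpha\in(0,\pi)$ and $T>0$, and put $Q=\overline\Omega\times[0,T]$. We consider
$$
\partial_tu=\Delta u-\varepsilon^{-2}W'(u)\ \text{ in }\Omega,\qquad N\cdot\nabla u=\varepsilon^{-1}\sigma'(u)\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .
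$$
Define
$$
\psi(r)=\int_{-1}^r\sqrt{2W},\qquad c_0=\psi(1),\qquad b=\sigma-\psi\cos\alpha .
$$
Our assumptions are implied by those of Hensel and Moser [HM]:

- $W\in C^2(\mathbb R)$ vanishes at $\pm1$ and is positive elsewhere, $W''(\pm1)>0$, and $W''$ is bounded below. For some $p\ge2$ and all large $|r|$, we have $c|r|^p\le W(r)\le C|r|^p$ and $|W'(r)|\le C|r|^{p-1}$.
- $\sigma\in C^{1,1}(\mathbb R)$, $\sigma'=0$ outside $[-1,1]$, $b\ge0$ on $[-1,1]$, and $b(\pm1)=0$.

It follows that $\psi'(r)\ge\mu(1-|r|)$ on $[-1,1]$ for some $\mu>0$. Hence $\psi''=W'/\psi'$ is bounded on $(-1,1)$, and $\psi'$ is Lipschitz on $[-1,1]$.

A *weak solution* is a function $u\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1\cap L^p)$ with $u(0)=u_0$ such that, for a.e. $t$,
$$
\int_\Omega\Big(\varepsilon\,\partial_tu\,\phi+\varepsilon\nabla u\cdot\nabla\phi+\frac1\varepsilon W'(u)\phi\Big)+\int_{\partial\Omega}\sigma'(u)\phi=0\qquad\text{for all }\phi\in H^1\cap L^p(\Omega).\tag{1}
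$$
By density, this is [HM, Definition 5].

We describe the limiting flow by a truncated signed distance. A *regular flow* is a family
$$
A(t)=\{x\in\Omega:s(x,t)>0\},\qquad I(t)=\{x\in\overline\Omega:s(x,t)=0\},
$$
where $s,\nabla s,\nabla^2s\in C^1(Q)$, $|\nabla s|=1$ in a neighbourhood of $\{s=0\}$, and
$$
\partial_ts=\Delta s\ \text{ on }I(t),\qquad \nabla s\cdot N=\cos\alpha\ \text{ on }I(t)\cap\partial\Omega.\tag{2}
$$
These two conditions say that $I(t)$ moves by mean curvature with contact angle $\alpha$.

For a vector field $\xi$ and a weight $\vartheta$ on $\Omega$, set
$$
\mathcal E_t[u;\xi,\vartheta]=\int_\Omega\Big(\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon-\xi\cdot\nabla\psi(u)\Big)+\int_{\partial\Omega}b(u)+\int_\Omega|\psi(u)-c_0\chi_{A(t)}|\,|\vartheta| .
$$
This is the functional $E_{\rm relEn}+E_{\rm bulk}$ of [HM].

We write $f\lesssim g$ or $f=O(g)$ if $|f|\le C|g|$, and $f\simeq g$ if $C^{-1}g\le f\le Cg$. With $s_0=s(\cdot,0)$, call a pair $(\xi_0,\vartheta_0)$ *admissible* if, in $\Omega$,
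$$
|\xi_0-\nabla s_0|\lesssim|s_0|,\qquad 1-|\xi_0|^2\simeq s_0^2,\qquad \min\{|s_0|,\operatorname{dist}(\cdot,\partial\Omega)\}\lesssim|\vartheta_0|\lesssim|s_0|.\tag{3}
$$
Constants may depend on $\Omega,T,\alpha,s,W,\sigma$ and the constants in (3). Except in the proof of Lemma 4, they do not depend on $\varepsilon$, $u_0$ or $t$.

**Theorem 1.** *Let $A$ be a regular flow and let $(\xi_0,\vartheta_0)$ be admissible. There are constants $C,K$ such that the following hold for all $\varepsilon>0$.*

*(a) For every $u_0\in H^1(\Omega)$ with $|u_0|\le1$, the weak solution satisfies*
$$
\|\psi(u(t))-c_0\chi_{A(t)}\|_{L^1(\Omega)}\le Ke^{Ct}\sqrt{\mathcal E_0[u_0;\xi_0,\vartheta_0]}\qquad\text{for all }t\in[0,T].
$$
*There is an admissible pair for which $K=1$.*

*(b) There is $u_0\in H^1(\Omega)$ with $|u_0|\le1$ and $\mathcal E_0[u_0;\xi_0,\vartheta_0]\le C\varepsilon$. If $\sigma=\psi\cos\alpha$ on $[-1,1]$, the bound improves to $C\varepsilon^2$. The resulting convergence rates are $\varepsilon^{1/2}$ and $\varepsilon$.*

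Lemma 6 shows that every strong solution in the sense of [HM] is a regular flow, and that every calibration in their sense gives an admissible pair. Thus Theorem 1 contains [HM, Theorem 1], whichever calibration is used to define the initial error.

The estimate in the arXiv version of [HM] is printed without the factor $K$. Such a factor is implicit in its proof, and it is needed under the normalisation $|\vartheta|\le1$ used there. Otherwise $u_0\equiv-1$ and $t=0$ would give $c_0|A(0)|\le1$. We obtain $K=1$ by rescaling the weight.

### 1.2. Previous results

Convergence rates in strong norms were obtained by asymptotic expansions and spectral estimates in two cases: the right angle [AM1, M], and planar angles close to it [AM2]. Hensel and Moser [HM] reached all angles in the plane. They adapted the relative energy method of Fischer, Laux and Simon [FLS] and the gradient flow calibrations of Fischer, Hensel, Laux and Simon [FHLS].

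Hensel and Laux [HL] use the calibration of [HM] to prove weak–strong uniqueness. Wang [W] applies the method to a vector-valued problem, and varifold limits are studied in [MTTW]. To my knowledge, the original argument is the simplest proof of the theorem of [HM] available so far. Both [HM] and [HL] expect the construction to extend to $d=3$, but do not carry this out.

### 1.3. What is new

We keep the relative energy strategy and replace its two long steps.

1. **The calibration is one formula.** In [HM, Section 5], a neighbourhood of each contact point is cut into wedges. Two local ansätze are matched using a third-order compatibility condition. They are then interpolated with singular weights and glued to further local constructions. Here the two boundary conditions are solved in the basis dual to the two normals $\nabla s$ and $N$. The result is formula (7), which needs none of these steps and does not depend on the dimension.

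2. **Stability is one computation.** In [HM, Sections 3–4], the relative energy and the bulk error produce eleven and eight error terms. Here we write the energy density as a sum of squares and test (1) once, with the material derivative of $u$. We need no diffuse normal, equipartition estimate or separate energy dissipation identity.

The functional $\mathcal E$ and the form of the conditions on the calibration come from [FLS, FHLS, HM]. Tangential corrections of the normal and the velocity appear in [FHLS, HM]. The field $N\cos\alpha$ and a weight vanishing on $\partial\Omega$ appear in [HM]. The completed square is a vector form of the Modica–Mortola/Bogomol'nyi trick; compare [FM].

No result of these papers is used in the proof. Our fields are less regular than those of [HM, Theorem 4], whose extra regularity the convergence theorem does not need.

## 2. The calibration

Any two points of $\overline\Omega$ are joined in $\overline\Omega$ by a path of length comparable to their distance. Functions with bounded derivatives are therefore Lipschitz.

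The distance to $\partial\Omega$ is $C^3$ near $\partial\Omega$. Let $\rho=f(\operatorname{dist}(\cdot,\partial\Omega))$, where $f$ is smooth, $f(0)=0$, $f'(0)=1$, $0\le f'<1$ on $(0,\infty)$, and $f'$ vanishes outside a small neighbourhood of $0$. Then $\rho\simeq\operatorname{dist}(\cdot,\partial\Omega)$. The field $N:=\nabla\rho\in C^2(\overline\Omega)$ extends the inner normal and satisfies $|N|<1$ in $\Omega$.

Put $n=\nabla s$ and $m=n\cdot N$. On $\{s=0\}$ we have $|m|<1$, because $|N|<1$ in $\Omega$ and $m=\cos\alpha$ on $\partial\Omega$. By compactness, there is $\delta_0>0$ such that $|n|=1$ and $|m|<1$ on $\{|s|\le2\delta_0\}$.

Choose $\eta\in C_c^\infty(-2\delta_0,2\delta_0)$ with $\eta=1$ on $[-\delta_0,\delta_0]$, and define
$$
Z=\eta(s)\,\frac{n-mN}{1-m^2},\qquad X=\eta(s)\,\frac{N-mn}{1-m^2}.
$$
Extended by zero, these fields belong to $C^1(Q)$. They satisfy
$$
Z\cdot n=\eta(s),\quad X\cdot n=0\quad\text{in }Q;\qquad Z\cdot N=0,\quad X\cdot N=\eta(s)\quad\text{on }\partial\Omega.\tag{4}
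$$

**Lemma 2.**

*(i) $|s|\simeq\min\{1,\operatorname{dist}(\cdot,I(t))\}$, and $\Delta s-\partial_ts=O(s)$.*

*(ii) There is a Lipschitz function $h$ on $Q$ such that $m+sh=\cos\alpha$ on $\partial\Omega\cap\{|s|\le\delta_0\}$.*

*(iii) For each $t$ and all $r>0$,*
$$
|\Omega\cap\{|s|<r\}|+\mathcal H^{d-1}(\partial\Omega\cap\{|s|<r\})\lesssim r.\tag{5}
$$

*Proof.* For fixed $t$, let $r\mapsto\varphi_r(x,t)$ be the flow of $Z(\cdot,t)$. Since $Z$ is $C^1$ and tangent to $\partial\Omega$, this flow exists for all $r$ and preserves both $\overline\Omega$ and $\partial\Omega$. It is Lipschitz in $(r,x,t)$ for bounded $r$. Put
$$
x_\theta=\varphi_{-\theta s(x,t)}(x,t),\qquad 0\le\theta\le1 .
$$
If $|s(x,t)|\le\delta_0$, then (4) gives $s(x_\theta,t)=(1-\theta)s(x,t)$. Hence $x_1\in I(t)$ and $|x-x_1|\lesssim|s(x,t)|$.

This proves $\min\{1,\operatorname{dist}(\cdot,I(t))\}\lesssim|s|$, the case $|s|>\delta_0$ being trivial. The rest of (i) follows because $s$ and $\Delta s-\partial_ts$ are bounded, are uniformly Lipschitz in $x$, and vanish on $I(t)$.

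For (ii), set, as in Hadamard's lemma,
$$
h(x,t)=-\int_0^1(Z\cdot\nabla m)(x_\theta,t)\,d\theta .
$$
This function is Lipschitz because $Z$ and $\nabla m$ belong to $C^1(Q)$. The chain rule gives $(m+sh)(x,t)=m(x_1,t)$. If $x\in\partial\Omega$ and $|s(x,t)|\le\delta_0$, then $x_1\in I(t)\cap\partial\Omega$, so $m(x_1,t)=\cos\alpha$.

For (iii), we may assume $r\le\delta_0$. Let $g=\max\{-r,\min\{s,r\}\}$. Then $Z\cdot\nabla g=\chi_{\{|s|<r\}}$ a.e. in $\Omega$, and also, as a tangential derivative, a.e. on $\partial\Omega$. Since $Z$ is tangent to $\partial\Omega$, the left side of (5) equals
$$
-\int_\Omega g\operatorname{div}Z-\int_{\partial\Omega}g\operatorname{div}_{\partial\Omega}Z=O(r).\qquad\square
$$

By (5) and $\rho\simeq\operatorname{dist}(\cdot,\partial\Omega)$, the set $\{\min\{|s|,\rho\}<r\}$ has measure at most $C_1r$ at each time. If $|w|\le c_0$, it follows that
$$
\|w\|_{L^1(\Omega)}\le c_0C_1r+\frac1r\int_\Omega|w|\min\{|s|,\rho\}\qquad\text{for all }r>0.
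$$
Optimising in $r$ gives
$$
\|w\|_{L^1(\Omega)}^2\le\kappa\int_\Omega|w|\min\{|s|,\rho\},\qquad\kappa:=4c_0C_1.\tag{6}
$$

Let $Y=hX$. Fix $\delta\in(0,\delta_0]$ with $\delta^2\|Y\|_\infty^2\le\frac12(1-|\cos\alpha|)$, and put $\zeta=\min\{1,s^2/\delta^2\}$. The calibration is
$$
\boxed{\ \xi=(1-\zeta)(n+sY)+\zeta N\cos\alpha,\qquad B=-(\partial_ts)\,Z,\qquad \vartheta=-\kappa\operatorname{sign}(s)\min\{|s|,\rho\}.\ }\tag{7}
$$
Here $\xi$ and $\vartheta$ are Lipschitz on $Q$, while $B$ and $\nabla B$ are continuous on $Q$. Write $D_t=\partial_t+B\cdot\nabla$ and $M_{ij}=\partial_iB_j$, so that
$$
D_t\nabla f=\nabla D_tf-M\nabla f.\tag{8}
$$

**Proposition 3.** *On $\partial\Omega$ we have $B\cdot N=0$ and $\xi\cdot N=\cos\alpha$. Almost everywhere in $Q$,*
$$
\xi-n=O(s),\qquad 1-|\xi|^2\simeq s^2,\tag{9}
$$
$$
D_t\xi+M\xi=O(s),\qquad \xi\cdot D_t\xi=O(s^2),\qquad B\cdot\xi+\operatorname{div}\xi=O(s),\tag{10}
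$$
$$
D_t\vartheta=O(\vartheta).\tag{11}
$$

*Proof.* On $\partial\Omega$, (4) gives $B\cdot N=0$. At boundary points with $\zeta<1$, it also gives $(n+sY)\cdot N=m+sh=\cos\alpha$. Hence $\xi\cdot N=\cos\alpha$ on all of $\partial\Omega$.

Where $|s|\ge\delta$, we have $|\xi|\le|\cos\alpha|<1$, and (9) and (10) follow from boundedness.

Now let $|s|<\delta$. Since $|n|=1$ and $Y\cdot n=0$, the choice of $\delta$ gives
$$
|\xi|\le(1-\zeta)(1+s^2|Y|^2)+\zeta|\cos\alpha|\le1-\tfrac12(1-|\cos\alpha|)\,\frac{s^2}{\delta^2}.
$$
Moreover,
$$
\xi=n+sY+s^2R,\qquad|\xi|^2=1+s^2k,
$$
where $R=\delta^{-2}(N\cos\alpha-n-sY)$ and $k=2n\cdot R+|Y+sR|^2$ are Lipschitz. This proves (9).

In this region $D_ts=0$ by (4), and hence $D_tn+Mn=0$ by (8). Therefore
$$
\begin{aligned}
D_t\xi+M\xi&=s(D_tY+MY)+s^2(D_tR+MR),\\
2\,\xi\cdot D_t\xi&=s^2D_tk,\\
B\cdot\xi+\operatorname{div}\xi&=-\partial_ts+\Delta s+Y\cdot n+O(s).
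\end{aligned}
$$
With Lemma 2(i) and $Y\cdot n=0$, this proves (10).

Finally, throughout $Q$ we have $D_ts=(1-\eta(s))\partial_ts=O(s)$. Also $D_t\rho=B\cdot N=O(\rho)$, because $B\cdot N$ is uniformly Lipschitz in $x$ and vanishes on $\partial\Omega$. The rule for differentiating a minimum gives (11). $\square$

## 3. Stability

We first record the qualitative regularity of weak solutions. We use four textbook facts, in which $\|\cdot\|$ denotes the $L^2(\Omega)$ norm.

- **Trace inequality** [G, Chapter 1]. For every $\beta>0$, $\|z\|_{L^2(\partial\Omega)}^2\le\beta\|\nabla z\|^2+C_\beta\|z\|^2$.
- **Neumann regularity** [G, Chapter 2]. If $z\in H^1$ weakly solves $\Delta z=f\in L^2$ with $N\cdot\nabla z=g$ on $\partial\Omega$, where $g\in H^1(\Omega)$, then $\|z\|_{H^2}\le C(\|f\|+\|g\|_{H^1}+\|z\|_{H^1})$.
- **Interpolation.** $L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$.
- **Convex gradient flows** [B, Chapter III]. Let $J$ be convex and lower semicontinuous on a Hilbert space, $J(u_0)<\infty$, and $\lambda\ge0$. Then $u'+\partial J(u)\ni\lambda u$, $u(0)=u_0$, has a solution on $[0,T]$ which is $H^1$ in time and along which $J$ is bounded.

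**Lemma 4.** *If $u_0\in H^1(\Omega)$ and $|u_0|\le1$, there is a unique weak solution. It satisfies $|u|\le1$ and*
$$
u\in L^2(0,T;H^2)\cap C([0,T];H^1),\qquad \partial_tu\in L^2(t_0,T;H^1)\quad\text{for every }t_0\in(0,T).
$$

*Proof.* In this proof, constants may depend on $\varepsilon$.

Let $u$ be a weak solution, and test (1) with $z=(u-1)_+$. Since $\sigma'(u)z=0$ and $W'(u)z\ge-Cz^2$, we get $\frac d{dt}\|z\|^2\le C\|z\|^2$. Thus $u\le1$, and likewise $u\ge-1$. As $\sigma'(u)\in L^\infty(0,T;H^1)$, Neumann regularity gives $u\in L^2(0,T;H^2)$. Interpolation gives $u\in C([0,T];H^1)$.

Let $z$ be the difference of two solutions with values in $[-1,1]$. Test the difference of their equations with $z$. The Lipschitz continuity of $W'$ and $\sigma'$ on $[-1,1]$ and the trace inequality give
$$
\frac d{dt}\|z\|^2+\|\nabla z\|^2\le C\|z\|^2 .
$$
This proves uniqueness. Next take $z=u(\cdot+\tau)-u$, multiply by $t$ and integrate:
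$$
\int_0^{T-\tau}t\,\|\nabla z\|^2\,dt\le C\int_0^{T-\tau}\|z\|^2\,dt\le C\tau^2\int_0^T\|\partial_tu\|^2\,dt .
$$
Dividing by $\tau^2$ and letting $\tau\to0$ proves the assertion about $\partial_tu$.

For existence, let $\widetilde W=W\chi_{[-1,1]}\in C^{1,1}(\mathbb R)$. Define
$$
J(u)=\int_\Omega\Big(\frac12|\nabla u|^2+\frac{\widetilde W(u)}{\varepsilon^2}+\frac\lambda2u^2\Big)+\frac1\varepsilon\int_{\partial\Omega}\sigma(u)
$$
on $H^1$, and $J=+\infty$ elsewhere in $L^2$. For large $\lambda$, the trace inequality shows that $J$ is convex. It is continuous and coercive on $H^1$, hence lower semicontinuous on $L^2$. The fourth fact gives a solution of (1) with $\widetilde W$ in place of $W$. The truncation argument above gives $|u|\le1$, so $u$ solves (1) itself. $\square$

**Proposition 5.** *With $\xi,\vartheta$ from (7) and $u$ as in Lemma 4, the function $F(t)=\mathcal E_t[u(t);\xi(t),\vartheta(t)]$ satisfies $F(t)\le e^{Ct}F(0)$ on $[0,T]$.*

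*Proof.* Set
$$
a=\frac{\psi'(u)}{\sqrt\varepsilon},\qquad q=\sqrt\varepsilon\,\nabla u-a\xi,\qquad v=\sqrt\varepsilon\,D_tu,\qquad w=\psi(u)-c_0\chi_{A(t)} .
$$
Completing the square and using (9), we find
$$
\ell:=\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon-\xi\cdot\nabla\psi(u)=\frac12|q|^2+\frac12a^2(1-|\xi|^2)\simeq|q|^2+a^2s^2.\tag{12}
$$
Since $0\le\psi(u)\le c_0$, we have $|w||\vartheta|=w\vartheta=\psi(u)\vartheta-c_0\min\{\vartheta,0\}$. Thus
$$
F=\int_\Omega(\ell+w\vartheta)+\int_{\partial\Omega}b(u),
$$
and all three densities are nonnegative.

By Lemma 4, $F$ is continuous on $[0,T]$. For $t>t_0>0$, the three densities are $W^{1,1}$ in space-time, and $D_tu(t)\in H^1(\Omega)$ for a.e. $t$. This justifies the following computation and shows that $F$ is locally absolutely continuous on $(0,T]$.

Since $B$ is tangent to $\partial\Omega$, the divergence theorem gives
$$
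F'=\int_\Omega D_t(\ell+w\vartheta)+\int_{\partial\Omega}b'(u)D_tu+\underbrace{\int_\Omega(\ell+w\vartheta)\operatorname{div}B+\int_{\partial\Omega}b(u)\operatorname{div}_{\partial\Omega}B}_{O(F)}.\tag{13}
$$
By (11),
$$
D_t(w\vartheta)=av\vartheta+wD_t\vartheta=av\vartheta+O(w\vartheta).\tag{14}
$$
Applying (8) to $u$ and to $\psi(u)$ gives
$$
D_t\ell=G-P,\tag{15}
$$
where
$$
\begin{aligned}
G&=\varepsilon\nabla u\cdot\nabla D_tu+\varepsilon^{-1}W'(u)D_tu-\xi\cdot\nabla\big(\psi'(u)D_tu\big),\\
P&=\varepsilon\nabla u\cdot M\nabla u-\xi\cdot M\nabla\psi(u)+D_t\xi\cdot\nabla\psi(u).
\end{aligned}
$$

In $P$, substitute $\sqrt\varepsilon\nabla u=q+a\xi$ and $\nabla\psi(u)=a(q+a\xi)$. By (10) and (12),
$$
P=q\cdot Mq+a\,q\cdot(D_t\xi+M\xi)+a^2\,\xi\cdot D_t\xi=O(\ell).\tag{16}
$$

For the first two terms of $G$, use (1) with $\phi=D_tu$. This is allowed because $W'(u)$ is bounded, so (1) extends to all $\phi\in H^1$. Integrate the last term of $G$ by parts, using $\xi\cdot N=\cos\alpha$. The two resulting boundary terms sum to $-\int_{\partial\Omega}b'(u)D_tu$. Since $\sqrt\varepsilon\,\partial_tu=v-B\cdot(q+a\xi)$, we obtain
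$$
\begin{aligned}
\int_\Omega G+\int_{\partial\Omega}b'(u)D_tu
&=\int_\Omega\big(-\varepsilon\,\partial_tu+\psi'(u)\operatorname{div}\xi\big)D_tu\\
&=\int_\Omega\Big(-v^2+v\big[B\cdot q+a(B\cdot\xi+\operatorname{div}\xi)\big]\Big).
\end{aligned}\tag{17}
$$

Combining (13)–(17) yields
$$
F'\le\int_\Omega(-v^2+vS)+CF,\qquad S=B\cdot q+a\,(B\cdot\xi+\operatorname{div}\xi+\vartheta).
$$
By (10), (12) and $\vartheta=O(s)$, we have $S^2\lesssim\ell$. As $-v^2+vS\le S^2/4$, it follows that $F'\le CF$ a.e. Apply Gronwall's inequality on $[t_0,t]$ and let $t_0\to0$. $\square$

## 4. Proof of Theorem 1

**(a)** By (7) and (9), the pair $(\xi(0),\vartheta(0))$ is admissible. By (6) and Proposition 5,
$$
\|\psi(u(t))-c_0\chi_{A(t)}\|_{L^1(\Omega)}^2\le F(t)\le e^{Ct}F(0).
$$
This is the claim for that pair, with $K=1$.

For any admissible pair, completing the square as in (12) and using (3) gives
$$
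\frac\varepsilon2|\nabla u_0|^2+\frac{W(u_0)}\varepsilon-\xi_0\cdot\nabla\psi(u_0)\simeq|\sqrt\varepsilon\nabla u_0-a_0\nabla s_0|^2+a_0^2s_0^2,\qquad a_0=\frac{\psi'(u_0)}{\sqrt\varepsilon}.\tag{18}
$$
The right side does not depend on the pair. Also $|\vartheta(0)|\lesssim|\vartheta_0|$ by (3) and (7). Hence $F(0)\lesssim\mathcal E_0[u_0;\xi_0,\vartheta_0]$, which proves (a).

**(b)** Let $\Theta:\mathbb R\to(-1,1)$ be the usual optimal profile, defined by $\Theta'=\psi'(\Theta)$ and $\Theta(0)=0$. Since $\psi'(r)\ge\mu(1-|r|)$, we have $|\Theta(z)-\operatorname{sign}z|\le e^{-\mu|z|}$.

Take $u_0=\Theta(s_0/\varepsilon)$. Then $\sqrt\varepsilon\nabla u_0=a_0\nabla s_0$, so the first term on the right of (18) vanishes. The functions $\psi'$, $\psi$ and $b$ are Lipschitz on $[-1,1]$. Their values at $\pm1$ therefore give
$$
\sqrt\varepsilon\,a_0+|\psi(u_0)-c_0\chi_{\{s_0>0\}}|+b(u_0)\lesssim e^{-\mu|s_0|/\varepsilon}\qquad\text{on }\overline\Omega.
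$$
Put $\omega=e^{-\mu|s_0|/(2\varepsilon)}$. Since $|\vartheta_0|\lesssim|s_0|$, we get
$$
a_0^2s_0^2+|\psi(u_0)-c_0\chi_{A(0)}|\,|\vartheta_0|\lesssim\varepsilon\omega,\qquad b(u_0)\lesssim\omega .
$$
By (5) and the layer-cake formula,
$$
\int_\Omega\omega+\int_{\partial\Omega}\omega\lesssim\int_0^\infty\frac r\varepsilon\,e^{-\mu r/(2\varepsilon)}\,dr\lesssim\varepsilon .
$$
So the two volume integrals in $\mathcal E_0[u_0;\xi_0,\vartheta_0]$ are $O(\varepsilon^2)$. The boundary integral is $O(\varepsilon)$, and it vanishes if $b=0$ on $[-1,1]$. $\square$

## 5. The hypotheses of Hensel and Moser

Let $d=2$. For a strong solution in the sense of [HM, Definition 10], the interface $I(t)$ is an embedded arc with interior in $\Omega$ and endpoints on $\partial\Omega$. It has a regular parametrisation $\gamma(y,t)$, $y\in[0,1]$, of class $C^1_tC^3_y\cap C^0_tC^5_y$. The phase $A(t)$ is the side into which the continuous unit normal $\nu(y,t)$ points. With $H$ denoting the curvature, $\partial_t\gamma\cdot\nu=H$ along the arc and $\nu\cdot N=\cos\alpha$ at its endpoints.

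**Lemma 6.** *Every such strong solution is a regular flow. If $(\hat\xi,\hat B,\hat\vartheta)$ is any boundary adapted gradient flow calibration for it, in the sense of [HM, Definition 2], then $(\hat\xi(0),\hat\vartheta(0))$ is admissible.*

*Proof.* Prolong $\gamma(\cdot,t)$ at both ends by its third-order Taylor polynomials, to a parameter interval $[-\lambda,1+\lambda]$. This preserves the class $C^1_tC^3_y$. The arc meets $\partial\Omega$ transversally because $\sin\alpha\ne0$. By compactness, for small $\lambda$ the prolonged arcs $\Gamma(t)$ are embedded, satisfy $\Gamma(t)\cap\overline\Omega=I(t)$, and have endpoints at a uniformly positive distance from $\overline\Omega$.

The normal $\nu$, the unit tangent $e$ and the curvature $H$ are $C^1$ in $(y,t)$. For small $r_0$, the map
$$
(y,r,t)\mapsto(\gamma(y,t)+r\nu(y,t),\,t),\qquad|r|\le r_0,
$$
is a $C^1$ diffeomorphism onto its image. This image contains every $(x,t)\in Q$ with $\operatorname{dist}(x,\Gamma(t))\le r_0$, since the nearest point of $\Gamma(t)$ is then not an endpoint. As a function of $(x,t)$, the coordinate $r$ is the signed distance to $\Gamma(t)$, and
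$$
\nabla r=\nu,\qquad\nabla^2r=-\frac{H}{1-rH}\,e\otimes e,\qquad\partial_tr=-\partial_t\gamma\cdot\nu .
$$
Thus $r,\nabla r,\nabla^2r$ are $C^1$, $|\nabla r|=1$, and $r$ satisfies (2).

Near an interior point of $I(t)$, the phase $A(t)$ is $\{r>0\}$ by the choice of $\nu$. Near an endpoint, $(r,\rho)$ are coordinates on $\overline\Omega$ by transversality. So $I(t)$ locally cuts $\Omega$ into the two connected pieces $\{\pm r>0\}$, and the same conclusion holds. By compactness, it holds throughout the part of the tube in $\Omega$, after decreasing $r_0$.

Choose a smooth nondecreasing function $f$ that is the identity near $0$ and constant on $[r_0/2,\infty)$. Set $s=f(\operatorname{dist}(\cdot,\Gamma(t)))$ on $\overline{A(t)}$, and $s=-f(\operatorname{dist}(\cdot,\Gamma(t)))$ on the rest of $\overline\Omega$. This function has all the properties required of a regular flow.

For the second assertion, write $\xi_0=\hat\xi(0)$, $\vartheta_0=\hat\vartheta(0)$ and $D=\min\{1,\operatorname{dist}(\cdot,I(0))\}$. The definition in [HM] includes the following requirements:

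- $\xi_0$ has bounded first and second derivatives, and $|\xi_0|\le1-cD^2$.
- On $I(0)$, one has $\xi_0=\nu$ and $(\nabla\xi_0)^{\mathsf T}\nu=0$.
- $\vartheta_0$ is Lipschitz, vanishes on $I(0)$, and satisfies $\min\{D,\operatorname{dist}(\cdot,\partial\Omega)\}\lesssim|\vartheta_0|$.

Hence $\xi_0-\nabla s_0$ and $\vartheta_0$ are $O(D)$. The function $1-|\xi_0|^2$ vanishes on $I(0)$ together with its gradient, so it is $O(D^2)$. Since $D\simeq|s_0|$ by Lemma 2(i), all of (3) follows. $\square$

Theorem 1 and Lemma 6 together prove [HM, Theorem 1].

## References

[AM1] H. Abels, M. Moser, *Convergence of the Allen–Cahn equation to the mean curvature flow with 90°-contact angle in 2D*, Interfaces Free Bound. 21 (2019). arXiv:1806.02065.

[AM2] H. Abels, M. Moser, *Convergence of the Allen–Cahn equation with a nonlinear Robin boundary condition to mean curvature flow with contact angle close to 90°*, SIAM J. Math. Anal. 54 (2022), 114–172.

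[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[FHLS] J. Fischer, S. Hensel, T. Laux, T. Simon, *The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions*, arXiv:2003.05478.

[FLS] J. Fischer, T. Laux, T. Simon, *Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies*, SIAM J. Math. Anal. 52 (2020), 6222–6233.

[FM] J. Fischer, A. Marveggio, *Quantitative convergence of the vectorial Allen–Cahn equation towards multiphase mean curvature flow*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 41 (2024).

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[HL] S. Hensel, T. Laux, *BV solutions for mean curvature flow with constant contact angle: Allen–Cahn approximation and weak-strong uniqueness*, arXiv:2112.11150.

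[HM] S. Hensel, M. Moser, *Convergence rates for the Allen–Cahn equation with boundary contact energy: the non-perturbative regime*, Calc. Var. Partial Differential Equations 61 (2022), no. 6. Numbering refers to arXiv:2112.11173.

[M] M. Moser, *Convergence of the scalar- and vector-valued Allen–Cahn equation to mean curvature flow with 90°-contact angle in higher dimensions*, arXiv:2105.07100.

[MTTW] K. Marshall-Stevens, M. Takada, Y. Tonegawa, M. Workman, *Gradient flow of phase transitions with fixed contact angle*, arXiv:2411.17979.

[W] X. Wang, *The vector-valued Allen–Cahn equation with potentials of high-dimensional double-wells under Robin boundary conditions*, arXiv:2506.00392.
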